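\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proofend}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\bf\Large The Yang--Mills master field on the projective plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
The large $N$ limit of the $U(N)$ Yang--Mills measure on the real projective plane is determined. For every total area and every loop of finite length, the normalized trace of the holonomy converges to a constant. The constant is zero if the loop is not contractible. Otherwise it is the value of the master field of the covering sphere on the lifted loop. For loops in general position, the $L^2$ distance to the corresponding finite $N$ expectation on the sphere is at most $N^{-1+o(1)}$. The proof treats the crosscap as a Pfaffian end condition for non-colliding paths, and combines the Makeenko--Migdal equations with analytic continuation in the areas.
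\end{small}

\section{Introduction}

Let $P$ be the real projective plane with area $T$. The Yang--Mills measure with structure group $U(N)$ attaches a random unitary matrix $H_\gamma$, the holonomy, to each loop $\gamma$ of finite length in $P$ \cite{Se,Le10}. The master field problem, which goes back to Singer \cite{Si}, is to show that the normalized traces $\tr H_\gamma=N^{-1}\Tr H_\gamma$ converge to constants as $N\to\infty$, and to find these constants.

The problem was solved for the plane by Anshelevich and Sengupta \cite{AS} and L\'evy \cite{Le17}, and for the sphere by Dahlqvist and Norris \cite{DN} (see also Hall \cite{Ha}). Dahlqvist and Lemoine \cite{DL} solved it for the torus. They conjectured that on an orientable surface of higher genus a contractible loop takes the value of its lift to the universal cover, and every other loop takes the value zero. This was recently proved by Dahlqvist \cite{Da}. In positive genus, representations of large dimension are suppressed in the partition function. On the two closed surfaces of positive Euler characteristic they dominate it, and on the sphere this causes the Douglas--Kazakov phase transition \cite{DK}. The free energy on $P$ has been discussed in the physics literature \cite{CS}, but to our knowledge no limit theorem for Wilson loops on $P$ was available.

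On the sphere, the eigenvalues of the holonomies around a growing disc are non-colliding Brownian motions on the circle which leave one point and return to it \cite{FMS,LW}. On $P$ the disc is closed by a crosscap, so the paths do not return. Katori, Nagao and Tanemura \cite{KNT} studied non-colliding Brownian motions on the line whose end points are free. They wrote the terminal weight as the Pfaffian $\Pf[\sgn(x_j-x_i)]$, merged it with the determinants of the paths, and evaluated the result in a basis which is skew orthogonal for this kernel. We use the same device. The crosscap contributes
\[
\Pf\left[\frac{u_j-u_i}{u_j+u_i}\right],
\]
where the $u_i$ are the eigenvalues of the holonomy along a projective line. The Fourier modes are skew orthogonal for this kernel, and the heat kernel acts on them diagonally. This gives an exact bound for the projective line (Theorem 3). It also gives a determinantal point process of highest weights, whose mean counting function differs by at most $3$ from that of the sphere of area $2T$.

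We prove that the covering rule holds on $P$, with the sphere in the role of universal cover, for all $T$ and all loops (Theorem 1). For loops in general position we obtain an almost optimal error bound (Theorem 2).

Passing from simple loops to all loops needs a new step. The Makeenko--Migdal equations \cite{MM} allow one to move all the area into two faces. On the sphere this finishes the argument \cite{DN,Ha}, since a twice punctured sphere has cyclic fundamental group. For $P$ the group is free of rank two. We show instead that Wilson loop expectations are entire functions of the areas, with bounds polynomial in $N$. An estimate with a polynomial rate, valid when one face is empty, then extends to all areas. This permits an induction along Reidemeister moves.

Only the group $U(N)$ is treated here, and we do not identify the law of the fluctuations.

\section{Statement of Results}

Fix $T>0$. Let $S$ be the round sphere of area $2T$ and let $P=S/\{\pm1\}$. We write $\Sigma$ for either surface and $|\Sigma|$ for its area. We assume $N\ge2$. The constants $C$ may depend on $T$ and on the loop, but not on $N$ or on the area vectors introduced below.

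Put $\mathbb L=\mathbb Z+\frac{N+1}2$ and $\delta_j=\frac{N+1}2-j$. For $\ell\in\mathbb L^N$ and a unitary matrix $g$ with eigenvalues $e^{\ii\theta_i}$, let
\[
\chi_\ell(g)=\frac{\det(e^{\ii\ell_j\theta_i})}{\det(e^{\ii\delta_j\theta_i})},\qquad
d_\ell=\prod_{i<j}\frac{\ell_i-\ell_j}{\delta_i-\delta_j},\qquad
c_\ell=\frac1N\sum_j(\ell_j^2-\delta_j^2).
\]
We call $\ell$ a weight if it is strictly decreasing. The weights label the irreducible representations $\pi_\ell$ of $U(N)$, and the dual of $\ell$ is $\ell^*=(-\ell_N,\dots,-\ell_1)$. The heat kernel for the metric $N\Tr(X^*Y)$ is
\[
p_t(g)=\sum_{\ell\ \rm weight}d_\ell\,e^{-tc_\ell/2}\chi_\ell(g).
\]
For a graph in $\Sigma$ whose faces $F$ are discs, the holonomies of the edges have density $Z^{-1}\prod_Fp_{|F|}(H_{\partial F})$ with respect to Haar measure. Here $Z=p_{2T}(1)$ on $S$ and $Z=\int p_T(U^2)\,dU$ on $P$.

A loop is called regular if it is piecewise smooth and its only multiple points are finitely many transverse double points, the crossings. Its faces are the components of its complement.

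We use the following standard form of the measure \cite{Se,Le10}. Mark $m$ points of $\Sigma$ and give them masses $a_i\ge0$ with $\sum a_i=|\Sigma|$. The fundamental group of their complement has generators $b_1,\dots,b_m$ encircling the points and, on $P$, one more generator $u$. The relation is $b_1\cdots b_m=u^2$ on $P$ and $b_1\cdots b_m=1$ on $S$. Send $b_i$ to $g_i$ and $u$ to $U$, where $(g_1,\dots,g_{m-1},U)$ has density
\begin{equation}\label{law}
Z^{-1}\,p_{a_1}(g_1)\cdots p_{a_{m-1}}(g_{m-1})\;p_{a_m}\big((g_1\cdots g_{m-1})^{-1}U^2\big),
\end{equation}
with $U=1$ on $S$. Zero masses are included by continuity. The law of the traces does not depend on the choice of such generators, and a point of mass zero may be erased. For a regular loop $\gamma$ avoiding the points, the law of $\tr H_\gamma$ depends only on the total mass in each face. It is the Yang--Mills law when these masses are the areas of the faces.

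We may therefore mark one point in each face of $\gamma$ and let $a$ range over the closed simplex $\Delta_\gamma$ of all mass vectors. The expectation is denoted by $\E_a$. Expectations of traces are real, because (\ref{law}) is invariant under complex conjugation.

A contractible loop $\gamma$ in $P$ lifts to a loop $\tilde\gamma$ in $S$. The two lifts are exchanged by the antipodal map, so their traces have the same law. Dahlqvist and Norris \cite{DN} proved that for each loop of finite length in $S$ the trace of the holonomy converges in probability to a constant. We denote this limit by $\Phi_{2T}$.

\begin{theorem}
For every $T>0$ and every loop $\gamma$ of finite length in $P$,
\[
\lim_{N\to\infty}\tr H_\gamma=
\begin{cases}\Phi_{2T}(\tilde\gamma)&\text{if $\gamma$ is contractible},\\ 0&\text{otherwise},\end{cases}
\]
in $L^2$.
\end{theorem}

\noindent{\bf Remark 1.}
The formula of \cite{DN} for powers of simple loops makes the limit explicit. Let $\rho$ be the minimizer of $\iint\{T(x^2+y^2)-2\log|x-y|\}\rho(x)\rho(y)\,dx\,dy$ among probability densities bounded by $1$. If $\gamma$ bounds a disc of area $s$ in $P$, then for $k\ge1$
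\[
\tr H_\gamma^k\longrightarrow\frac2{k\pi}\int_0^\infty\cosh\big(k(T-s)x\big)\sin\big(k\pi\rho(x)\big)\,dx .
\]
For the holonomy $U$ along a projective line, $\tr U^{2k}$ tends to the same expression with $s=T$, and the odd moments tend to zero. If $T\le\pi^2/2$, the eigenangles of $U$ thus form two semicircle laws of radius $\sqrt{T/2}$ and equal mass, centered at $0$ and $\pi$. They touch at $T=\pi^2/2$, when the covering sphere has the critical area $\pi^2$.

\medskip
Next we give the quantitative statement. For a regular loop in $S$ put $\phi_N(\gamma,a)=\E_a\tr H_\gamma$. For a contractible regular loop in $P$, let $\phi_N(\gamma,a)$ be the value of $\phi_N$ at $\tilde\gamma$, where both preimages of the $i$-th point carry the mass $a_i$. For a non-contractible loop put $\phi_N(\gamma,a)=0$. In all cases define
\[
\cE_N(\gamma,a)=\E_a\big|\tr H_\gamma-\phi_N(\gamma,a)\big|^2 .
\]

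\begin{theorem}
Let $\gamma$ be a regular loop in $P$ or in $S$. For every $\varepsilon>0$,
\begin{equation}\label{good}
\sup_{a\in\Delta_\gamma}\cE_N(\gamma,a)=O(N^{-2+\varepsilon}).
\end{equation}
\end{theorem}

\noindent{\bf Remark 2.}
The exponent $2$ cannot be improved, since $\cE_N=N^{-2}$ for a projective line when $N$ is odd. The theorem compares two quantities at finite $N$ and makes no exception of the critical area. It does not assert a rate for the convergence of $\phi_N$ to $\Phi_{2T}$.

\section{Pfaffian expression of the crosscap}

The first identity below is the classical value of the Frobenius--Schur indicator. We obtain it and the second one from a single Pfaffian.

\begin{theorem}
For every weight $\ell$,
\begin{align}
\int\chi_\ell(U^2)\,dU&=1(\ell=\ell^*),\label{FS}\\
\int\chi_\ell(U^2)\,|\Tr U|^2\,dU&=1(\ell=\ell^*)\;\#\big\{i:\ell_i\in\{0,-\tfrac12\}\big\}.\label{FS2}
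\end{align}
\end{theorem}

\noindent{\it Proof.}
Let $u_i=e^{\ii\theta_i}$ be the eigenvalues of $U$ and put $F(u,u')=(u'-u)/(u'+u)$. By Weyl's integration formula, the measure $\chi_\ell(U^2)\,dU$ acts on class functions as
\begin{equation}\label{detPf}
\frac1{N!}\det\big(u_i^{2\ell_j}\big)\prod_{i<j}F(u_i,u_j)\prod_i\frac{d\theta_i}{2\pi}.
\end{equation}
By Schur's identity the product over $i<j$ equals $\Pf[F(u_i,u_j)]$. For odd $N$ the matrix is bordered by a last column of ones.

For $0<r<1$ and $u'/u=e^{\ii\vartheta}$, set
\[
F_r(u,u')=\sum_{k\ne0}\sgn(k)(-1)^{k-1}r^{|k|}(u'/u)^k=\frac{2\ii r\sin\vartheta}{1+2r\cos\vartheta+r^2}.
\]
Then $|F_r|\le|F|$ and $F_r\to F$ almost everywhere as $r\to1$. The integers $2\ell_j$ have the same parity, so the determinant in (\ref{detPf}) is divisible by $\prod_{i<j}(u_i+u_j)$. By dominated convergence we may replace $F$ by $F_r$ in the Pfaffian and let $r\to1$ after integrating.

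For $k\in\mathbb Z^N$, de Bruijn's formula \cite{dB} gives
\[
\lim_{r\to1}\frac1{N!}\int\det\big(u_i^{k_j}\big)\Pf[F_r(u_i,u_j)]\prod_i\frac{d\theta_i}{2\pi}
=\Pf[\widehat F(k_i,k_j)]=:Q(k),
\]
where
\[
\widehat F(k,k')=1(k+k'=0)\,\sgn(k)(-1)^{k-1},
\]
and the border for odd $N$ has entries $1(k_i=0)$.

The left side of (\ref{FS}) is $Q(2\ell)$. It vanishes unless $\ell=\ell^*$. In that case only the matching $i\leftrightarrow N+1-i$ contributes, the middle index being matched with the border. Its value depends only on the signs and parities of the $2\ell_i$, so it equals the value $1$ taken at $\ell=\delta$.

The left side of (\ref{FS2}) is $\sum_{p,q}Q(2\ell+e_p-e_q)$, where the $e_p$ are the unit vectors. The terms with $p=q$ give $N\,1(\ell=\ell^*)$. If $p\ne q$, the entries $p$ and $q$ differ in parity from all the others, and for odd $N$ they are nonzero. Hence they must be matched with each other. This forces $\ell=\ell^*$ and $\ell_q=-\ell_p\ne0$. The matching is then the same as before, with $\widehat F(2\ell_p,-2\ell_p)$ replaced by $\widehat F(2\ell_p+1,-2\ell_p-1)$. The term is therefore $0$ if $\ell_p=-\frac12$ and $-1$ otherwise. Summing gives (\ref{FS2}).
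\proofend

A simple non-contractible loop in $P$ has one face, and its holonomy has density $p_T(U^2)/Z$. The count in (\ref{FS2}) is at most $1$, and equals $1$ for odd $N$. Hence
\begin{equation}\label{line}
\E|\tr U|^2\le N^{-2},
\end{equation}
with equality for odd $N$.

By (\ref{FS}), the following are probability distributions on weights:
\[
\bP^P(\ell)=Z^{-1}1(\ell=\ell^*)\,d_\ell\,e^{-Tc_\ell/2},\qquad
\bP^S(\ell)=Z^{-1}d_\ell^2\,e^{-Tc_\ell}.
\]
Both are invariant under $\ell\mapsto\ell^*$. Put $x_j=\ell_j/N$, $\Lambda=\mathbb L/N$, $\omega(x)=e^{-NTx^2}$ and $n=\lfloor N/2\rfloor$. Then
\begin{align*}
\bP^S(\ell)&\propto\prod_{i<j\le N}(x_i-x_j)^2\prod_{i\le N}\omega(x_i),\\
\bP^P(\ell)&\propto\prod_{i<j\le n}(x_i^2-x_j^2)^2\prod_{i\le n}x_i^\kappa\,\omega(x_i),
\end{align*}
where $\kappa=1$ for even $N$ and $\kappa=3$ for odd $N$. The first is the determinantal process whose kernel $K$ projects $l^2(\Lambda)$ onto the span of $x^k\omega^{1/2}$, $0\le k<N$. In the second, the points $x_1,\dots,x_n$ form the determinantal process on $\Lambda_+=\Lambda\cap(0,\infty)$ whose kernel $K_\kappa$ projects onto
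\[
V_\kappa={\rm span}\{x^{\kappa/2+2k}\omega^{1/2}:0\le k<n\}.
\]
We shall use this last process for all real $\kappa\in[0,4]$.

\section{Expansion using characters}

We first compare the two distributions of weights. The splitting by parity used in the proof is familiar from random matrix theory; see Rains \cite{Ra}. Write $\|x\|=\max_j|x_j|$.

\begin{lemma}
There is $R>0$ such that the following hold for $\Sigma=S$ and $\Sigma=P$.

{\rm(i)} $\bP^\Sigma(\|x\|>r)\le Ce^{-NTr^2/4}$ for $r\ge R$. In particular $\bE^\Sigma e^{\theta\|x\|}\le Ce^{C\theta^2}$ for $\theta\ge0$.

{\rm(ii)} If $f\in C^2$ is supported in $[-R-1,R+1]$, then
\[
\bE^\Sigma\Big|\sum_{j=1}^Nf(x_j)-\bE^S\sum_{j=1}^Nf(x_j)\Big|^2\le C\|f\|_{C^2}^2 .
\]
\end{lemma}

\noindent{\it Proof.}
For a determinantal process with a real projection kernel $K$,
\begin{equation}\label{cov}
{\rm Cov}\Big(\sum f(x_j),\sum g(x_j)\Big)=\frac12\sum_{x,x'}K(x,x')^2\big(f(x)-f(x')\big)\big(g(x)-g(x')\big).
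\end{equation}
For $r\ge0$ let $m_\kappa(r)=\sum_{x>r}K_\kappa(x,x)$. Its derivative in $\kappa$ is the covariance (\ref{cov}) for $K_\kappa$ with $f=1(x>r)$ and $g=\log x$, so it is nonnegative. The spaces $V_0$ and $V_4$ share a subspace of codimension one. Therefore
\begin{equation}\label{sandwich}
m_0\le m_\kappa\le m_4\le m_0+1,\qquad0\le\kappa\le4 .
\end{equation}
The range of $K$ is the orthogonal sum of its odd and even parts. The odd part contributes $m_2(r)$ to $\sum_{|x|>r}K(x,x)$. The even part is $V_0$, extended evenly, if $N$ is even. If $N$ is odd it contains the even extension of $V_4$ with codimension one. In both cases its contribution is within $1$ of $m_4(r)$. Since $\bE^P\#\{j:|x_j|>r\}=2m_\kappa(r)$, we get
\begin{equation}\label{three}
\big|\bE^P\#\{j:|x_j|>r\}-\bE^S\#\{j:|x_j|>r\}\big|\le3 .
\end{equation}

(i) Let $q\,\omega^{1/2}$ be a unit vector of $l^2(\Lambda)$, where $q$ is a polynomial of degree at most $N$. Then $|q|\le e^{NT/2}$ on $\Lambda\cap[-1,1]$. Lagrange interpolation at $N+1$ consecutive points of this set gives
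\[
|q(x)|\le e^{NT/2}\sum_{k=0}^N\frac{N^N(|x|+1)^N}{k!\,(N-k)!}\le e^{NT/2}\big(2e(|x|+1)\big)^N .
\]
So $q(x)^2\omega(x)\le e^{-NTx^2/2}$ for $|x|\ge R$, if $R$ is large. The diagonal of a projection kernel at $x$ is the maximum of $|v(x)|^2$ over unit vectors $v$ in its range. Hence $K(x,x)$ and $K_4(x,x)$ are at most $2e^{-NTx^2/2}$ for $|x|\ge R$. Summing over $|x|>r$ and using $m_\kappa\le m_4$, we bound the expected number of points with $|x_j|>r$ by $Ce^{-NTr^2/4}$ in both processes.

(ii) Both mean measures are symmetric and have mass $N$. By (\ref{three}) the two means of $\sum f(x_j)$ differ by at most $3\int|f'|$.

For the variance, put $y=x$ on $S$ and $y=x^2$ on $P$. Up to an additive constant, our statistic is a sum over the points of the determinantal process of a function of $y$. This function is $f(x)$ on $S$ and $f(x)+f(-x)$ on $P$, and its Lipschitz constant in $y$ is at most $\|f\|_{C^2}$. Let $K'$ be the kernel of the process. By (\ref{cov}) the variance is at most $\|f\|_{C^2}^2\|(1-K')yK'\|_{\rm HS}^2$. The operator $(1-K')yK'$ has rank one, because multiplication by $y$ raises the degree by one. Its norm is thus at most $\|yv\|$ for some unit vector $v$ in the range of $K'$. Since $|v(x)|^2\le K'(x,x)$, the tail bound just proved gives $\|yv\|\le C$.
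\proofend

Next we treat simple loops. The contour integrals below follow the treatment of the sphere in \cite{DN}.

\begin{lemma}
Let $\gamma$ be a simple loop in $\Sigma$ which bounds a disc of mass $s$. Then
\[
\cE_N(\gamma,a)\le CN^{-2},\qquad 1-\E_a\tr H_\gamma\le Cs,
\]
with $C$ depending only on $T$.
\end{lemma}

\noindent{\it Proof.}
By continuity we may assume $0<s<|\Sigma|$. By (\ref{FS}) and Schur's lemma, $\int\pi_\ell(U^2)\,dU$ is the scalar $1(\ell=\ell^*)/d_\ell$. So on both surfaces (\ref{law}) shows that $g=H_\gamma$ has density
\[
p_s(g)\;\bE^\Sigma\big[d_\ell^{-1}e^{sc_\ell/2}\,\overline{\chi_\ell(g)}\big].
\]
For every $k\in\mathbb L^N$ we have $\Tr(g^{\pm1})\chi_k=\sum_i\chi_{k\pm e_i}$ and $\int p_s\overline{\chi_k}\,dg=d_ke^{-sc_k/2}$. It follows that $\E_a\tr g=\bE^\Sigma\varphi_+=\bE^\Sigma\varphi_-$ and $\E_a|\tr g|^2=\bE^\Sigma\psi$, where
\[
\varphi_\pm=\frac1N\sum_iB(\ell\pm e_i),\quad
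\psi=\frac1{N^2}\sum_{i,j}B(\ell+e_i-e_j),\quad
B(k)=\frac{d_k}{d_\ell}\,e^{-s(c_k-c_\ell)/2}.
\]
Put $\Pi_\pm(z)=\prod_j\big(1\pm\frac1{N(z-x_j)}\big)$. We claim that
\begin{align}
\varphi_\pm&=\pm\frac{e^{-s/2N}}{2\pi\ii}\oint e^{\mp sz}\,\Pi_\pm(z)\,dz,\label{one}\\
\psi&=\varphi_+\varphi_-+\frac{e^{-s/N}}{(2\pi\ii)^2}\oint\!\!\oint\frac{e^{-s(z-z')}\,\Pi_+(z)\Pi_-(z')}{(N(z-z')+1)^2}\,dz'\,dz,\label{two}
\end{align}
on the circles $|z'|=\|x\|+2$ and $|z|=\|x\|+4$.

The first formula is the residue theorem. Both sides of the second are continuous in distinct real $\ell_j$, so we may check it when no difference $\ell_i-\ell_j$ equals $\pm1$. For $i\ne j$,
\[
B(\ell+e_i-e_j)=B(\ell+e_i)B(\ell-e_j)\Big(1-\frac1{(\ell_i-\ell_j+1)^2}\Big).
\]
Thus $\varphi_+\varphi_-$ and the residues at $z'=x_j$, $z=x_i$ together give the terms of $\psi$ with $i\ne j$, while their terms with $i=j$ cancel. The remaining poles, at $z'=x_j$ and $z=x_j-1/N$, are simple because $\Pi_+$ vanishes there. Each contributes $N^{-2}$, which is the term of $\psi$ with $i=j$. This proves (\ref{two}).

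On the circles $|\Pi_\pm|\le e^{1/2}$ and $|N(z-z')+1|\ge N$. Hence
\begin{equation}\label{crude}
|\varphi_\pm|+|\partial_s\varphi_\pm|+N^2|\psi-\varphi_+\varphi_-|\le Ce^{C\|x\|}.
\end{equation}
Since $\varphi_+=1$ at $s=0$, the second assertion follows from Lemma 4(i).

Let $\zeta$ be a smooth cutoff which equals $1$ on $[-R,R]$ and is supported in $[-R-1,R+1]$. For $|z|=R+2$ put $f_z(x)=\zeta(x)/(z-x)$. On the event $\|x\|\le R$ we can use this circle in (\ref{one}), and on it
\[
\Pi_+(z)=\exp\Big(\frac1N\sum_jf_z(x_j)+O(N^{-1})\Big).
\]
We apply Lemma 4(ii) on this event, and (\ref{crude}) with Lemma 4(i) on its complement. Under both $\bP^S$ and $\bP^P$, the variable $\varphi_+$ is then within $C/N$ in $L^2$ of the same number
\[
\frac1{2\pi\ii}\oint_{|z|=R+2}\exp\Big(-sz+\frac1N\bE^S\sum_jf_z(x_j)\Big)dz .
\]
It is therefore within $C/N$ of $\bE^S\varphi_+$. This is $\phi_N(\gamma,a)$ in both cases, because a disc of mass $s$ in $P$ lifts to a disc of mass $s$ in $S$. The same holds for $\varphi_-(\ell)=\varphi_+(\ell^*)$. Finally, (\ref{crude}) gives
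\[
\cE_N(\gamma,a)=\bE^\Sigma\big[(\varphi_+-\phi_N)(\varphi_--\phi_N)\big]+O(N^{-2})=O(N^{-2}).
\]
\proofend

For a general loop we need only a rough bound, but we need it for complex areas.

\begin{lemma}
Let $w$ be a word in $g_1,\dots,g_{m-1},U$ and their inverses, and let $f$ be $\tr w$ or $|\tr w|^2$. Then $\E_af$ extends to an entire function on the complex hyperplane $\sum a_i=|\Sigma|$, and
\[
|\E_af|\le CN^Ce^{C|a|^2}.
\]
\end{lemma}

\noindent{\it Proof.}
Let $k$ be twice the length of $w$. Expanding in matrix entries, we write $f$ as a combination of at most $N^k$ products $f_0(U)\prod_if_i(g_i)$ with coefficients bounded by $1$. Each $f_i$ is a matrix coefficient, between unit vectors, of a tensor product $\sigma_i$ of at most $k$ copies of $\mathbb C^N$ and its dual. It suffices to bound one such product.

Expand $p_{a_m}$ in characters. The integral over $g_i$ produces the operator
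\[
M_i=\int p_{a_i}(g)f_i(g)\,\pi_\ell(g^{-1})\,dg .
\]
It is a block of $\int p_{a_i}(g)(\pi_\ell\otimes\overline{\sigma_i})(g)\,dg$, which acts by $e^{-a_ic_{\ell'}/2}$ on the isotypic component $\ell'$. By Pieri's rule the weights which occur satisfy $\|\ell'-\ell\|_1\le k$, so $|c_{\ell'}-c_\ell|\le C(1+\|x\|)$. Therefore $M=\prod_{i<m}e^{a_ic_\ell/2}M_i$, with the factors in decreasing order of $i$, is entire in $a$, and $\|M\|\le e^{C|a|(1+\|x\|)}$. The expectation of our product is
\begin{equation}\label{series}
Z^{-1}\sum_\ell d_\ell\,e^{-|\Sigma|c_\ell/2}\,\Tr\Big(M\int f_0(U)\pi_\ell(U^2)\,dU\Big),
\end{equation}
where the integral is replaced by the identity on $S$. On $S$ the trace is at most $d_\ell\|M\|$, and Lemma 4(i) finishes the proof.

On $P$ we use the identity
\[
\Tr\big(M\pi_\ell(U)^2\big)=\Tr\big((M\otimes1)\,\tau\,(\pi_\ell\otimes\pi_\ell)(U)\big),
\]
where $\tau$ exchanges the two factors. The trace in (\ref{series}) is thus the trace of an operator of norm at most $\|M\|$, composed with the projection onto the invariants of $\pi_\ell\otimes\pi_\ell\otimes\sigma_0$. The rank of this projection is the multiplicity of $\pi_{\ell^*}$ in $\pi_\ell\otimes\sigma_0$. By Pieri's rule it is at most $N^k$, and it is zero unless $\|\ell-\ell^*\|_1\le k$.

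For such $\ell$ put $\lambda=\ell-\delta$. Define a self-dual weight $\hat\ell$ by
\[
\hat\ell_j=\delta_j+\big\lfloor(\lambda_j-\lambda_{N+1-j})/2\big\rfloor,\qquad j\le n .
\]
Then $\|\ell-\hat\ell\|_1\le k$. The two weights are joined, through their entrywise minimum, by at most $k$ unit steps within the set of weights. Each step changes the dimension by a factor at most $N$, again by Pieri's rule. Hence $d_\ell\le N^kd_{\hat\ell}$ and $|c_\ell-c_{\hat\ell}|\le C(1+\|\hat\ell\|_\infty/N)$. Each $\hat\ell$ comes from at most $(2N+1)^k$ weights $\ell$. So (\ref{series}) converges locally uniformly in $a$ and is bounded by
\[
CN^C\,\bE^Pe^{C(1+|a|)(1+\|x\|)} .
\]
Lemma 4(i) gives the claim.
\proofend

Since $\cE_N=\E_a|\tr H_\gamma|^2-2\phi_N\E_a\tr H_\gamma+\phi_N^2$, the conclusion of Lemma 6 holds for $\cE_N(\gamma,\cdot)$ as well.

\section{Proof of Theorems}

We begin with an elementary extrapolation lemma.

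\begin{lemma}
Let $G_N$ be entire functions on $\mathbb C$ with $|G_N(z)|\le CN^Ce^{C|z|^2}$. Let $I$ and $J$ be compact real intervals, with $I$ of positive length. Then
\[
\sup_J|G_N|\le N^{o(1)}\sup_I|G_N|+O(N^{-2}).
\]
\end{lemma}

\noindent{\it Proof.}
Let $k=\lceil\log N/\sqrt{\log\log N}\,\rceil$ and interpolate $G_N$ at $k+1$ equally spaced points spanning $I$. By Lagrange's formula the interpolating polynomial is bounded on $J$ by $C^k\sup_I|G_N|$, and $C^k=N^{o(1)}$. By Hermite's formula on the circle $|z|=\sqrt{\log N}$, the remainder on $J$ is at most $CN^{2C}(C/\sqrt{\log N})^k$. This decays faster than any power of $N$.
\proofend

Let $v$ be a crossing of a regular loop $\gamma$. It splits $\gamma$ into two regular loops $\gamma_1,\gamma_2$, each with fewer crossings. Number the four corners at $v$ cyclically, the first lying between the two outgoing strands, and let $F_1,\dots,F_4$ be the faces containing them. Put
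\[
\Xi_v=\partial_{a_{F_1}}-\partial_{a_{F_2}}+\partial_{a_{F_3}}-\partial_{a_{F_4}} .
\]
With $t=\tr H_\gamma$ and $t_i=\tr H_{\gamma_i}$, the Makeenko--Migdal equations \cite{Le17,DGHK,DN} are
\begin{equation}\label{MM}
\Xi_v\E_at=\E_a[t_1t_2],\qquad
\Big|\Xi_v\E_a|t|^2-2\,{\rm Re}\,\E_a[t_1t_2\bar t\,]\Big|\le2N^{-2}.
\end{equation}

We recall the local proof of \cite{DGHK}, to show that orientability plays no role. Refine the graph so that the four corners lie in distinct disc faces. Let $h_1,\dots,h_4$ be the holonomies of the edges leaving $v$, where $h_1,h_2$ belong to the outgoing strands. The $i$-th face contributes a factor $p(h_i\alpha_ih_{i+1}^{-1})$ to the density, with $\alpha_i$ independent of $h_1,\dots,h_4$. Fix $X$ in the Lie algebra. Let $\nabla_i$ be the derivative along left multiplication of $h_i$ by $e^{\epsilon X}$, and let $D_i$ be the same derivative of the argument of the $i$-th factor alone. On the density $\nabla_i=D_i-D_{i-1}$, and
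\[
\tfrac12(D_1^2-D_2^2+D_3^2-D_4^2)+\nabla_1\nabla_2=\tfrac12(\nabla_1+\nabla_3)(D_2+D_3+D_4-D_1).
\]
Both $f=t$ and $f=|t|^2$ are annihilated by $\nabla_1+\nabla_3$. Sum over an orthonormal basis, use the heat equation and integrate by parts. This gives $\Xi_v\E_af=-\sum_X\E_a\nabla_1\nabla_2f$. Now (\ref{MM}) follows from $\sum_XXAX=-\tr A$ and $\sum_X|\nabla_it|^2=N^{-2}$.

Call a regular loop good if it satisfies (\ref{good}). This property is invariant under isotopy. Simple loops are good by (\ref{line}) and Lemma 5.

A theorem of de Graaf and Schrijver \cite{dGS} states that a regular loop on a compact surface, orientable or not, can be brought to the minimal number of crossings in its free homotopy class by isotopies and Reidemeister moves which never increase the number of crossings. On $S$ and $P$ this minimal number is zero. Each move removes a monogon face, removes a bigon face, or reverses a triangular face. We use induction on the number of crossings and then on the number of moves, first on $S$ and afterwards on $P$. Theorem 2 is thereby reduced to the next lemma.

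\begin{lemma}
Let $\gamma$ be a regular loop in $\Sigma$. Assume that all regular loops in $\Sigma$ with fewer crossings are good and, if $\Sigma=P$, that all regular loops in $S$ are good. If one of the above moves takes $\gamma$ to a good loop $\gamma'$, then $\gamma$ is good.
\end{lemma}

\noindent{\it Proof.}
We write $O^*(N^{-k})$ for a quantity which is $O(N^{-k+\varepsilon})$ for every $\varepsilon>0$, uniformly in $a$. Let $\phi,\phi_1,\phi_2$ be the values of $\phi_N$ at $\gamma,\gamma_1,\gamma_2$.

First we show that at each crossing $v$
\begin{equation}\label{Xphi}
\Xi_v\phi=\phi_1\phi_2+O^*(N^{-1}).
\end{equation}
On $S$ this follows from (\ref{MM}), because $\gamma_1$ and $\gamma_2$ are good. On $P$ there are three cases.
\begin{itemize}
\item If $\gamma$ is not contractible, then one of $\gamma_1,\gamma_2$ is not contractible, and $\phi=\phi_1\phi_2=0$.
\item If $\gamma_1$ and $\gamma_2$ are both non-contractible, then $\tilde\gamma$ passes once through each preimage of $v$. The derivative $\Xi_v\phi$ is the sum of the alternating derivatives at the two preimages. At each of them the four corners form two adjacent pairs, each pair lying in one face of $\tilde\gamma$. So $\Xi_v\phi=0=\phi_1\phi_2$.
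\item If $\gamma_1$ and $\gamma_2$ are both contractible, then $\tilde\gamma$ has a crossing at one preimage of $v$ and avoids the other. The crossing splits $\tilde\gamma$ into lifts of $\gamma_1$ and $\gamma_2$, so (\ref{Xphi}) follows from (\ref{MM}) on $S$.
\end{itemize}

Since $\gamma_1,\gamma_2$ are good and all traces are bounded by $1$, (\ref{Xphi}) shows that $t_1t_2-\Xi_v\phi$ is $O^*(N^{-1})$ in $L^2$. By (\ref{MM}),
\[
\Xi_v\cE_N=2\,{\rm Re}\,\E_a\big[(t_1t_2-\Xi_v\phi)(\bar t-\phi)\big]+O(N^{-2}).
\]
The Cauchy--Schwarz inequality now shows that $r_N=(\cE_N+N^{-2})^{1/2}$ satisfies $\Xi_vr_N=O^*(N^{-1})$. Regard each $\Xi_v$ as a vector indexed by the faces. Integrating along a segment in $\Delta_\gamma$, we obtain
\begin{equation}\label{flow}
r_N(a)-r_N(a')=O^*(N^{-1})\qquad\text{whenever }a-a'\in{\rm span}\{\Xi_v\}.
\end{equation}

Let $D$ be the face across which the move is made. Place the marked points of the other faces outside a small neighborhood of $D$. If $a_D=0$, the point in $D$ can be erased. The loops $\gamma$ and $\gamma'$ are freely homotopic in the complement of the remaining points, and so are their lifts when these are closed. Since $\gamma'$ is good,
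\begin{equation}\label{face}
r_N(a)=O^*(N^{-1})\qquad\text{if }a_D=0 .
\end{equation}

Let $\mathcal F$ be the space of functions on the faces which are orthogonal to all $\Xi_v$. Orthogonality to $\Xi_v$ says that the jump of the function across a strand is unchanged as the strand passes through $v$. So the jump is constant along $\gamma$, and it determines the function up to an additive constant. If $\mathcal F$ contains only the constants, then (\ref{flow}) applies to all pairs $a,a'\in\Delta_\gamma$, and (\ref{face}) finishes the proof.

Otherwise $\mathcal F$ is spanned by $1$ and a function $\nu$ with unit jump. Then (\ref{flow}) applies whenever $\langle\nu,a\rangle=\langle\nu,a'\rangle$. Choose faces $F_+$ and $F_-$ at which $\nu$ is largest and smallest. Let $a(s)$ give mass $s$ to $F_+$ and mass $|\Sigma|-s$ to $F_-$. Every $a\in\Delta_\gamma$ satisfies $\langle\nu,a\rangle=\langle\nu,a(s)\rangle$ for exactly one $s\in[0,|\Sigma|]$.

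At the four corners of any crossing, $\nu$ takes three distinct values. Hence two faces other than $D$ have different values of $\nu$. The vectors with $a_D=0$ therefore correspond to an interval $I$ of values of $s$ which has positive length. By (\ref{flow}) and (\ref{face}), the function $G_N(s)=\cE_N(\gamma,a(s))$ is $O^*(N^{-2})$ on $I$. By Lemmas 6 and 7 it is $O^*(N^{-2})$ on all of $[0,|\Sigma|]$. Another application of (\ref{flow}) gives (\ref{good}).
\proofend

This proves Theorem 2. To reach all loops of finite length we argue as in \cite{Le17,DN}, using L\'evy's extension theorem \cite[Theorem 3.3.1]{Le10}. Let $H$ be a multiplicative map from the piecewise geodesic paths of a compact Riemannian surface to a group with a complete bi-invariant metric $d$. Suppose that $d(1,H_\gamma)\le C|D|^{1/2}$ for all short simple loops $\gamma$ bounding a disc $D$. The theorem states that $H$ extends to all paths of finite length, continuously for convergence in length with fixed end points.

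Take the group of sequences $(g_N)_{N\ge2}$ of random unitary matrices, with
\[
d(g,g')^2=\sup_N\E\tr\big((g_N-g'_N)(g_N-g'_N)^*\big).
\]
The hypothesis holds on both $S$ and $P$ by the second bound of Lemma 5. For each $N$ the extension is the Yang--Mills holonomy, since the latter is continuous in probability. Thus if loops $\gamma^{(k)}$ with a common base point converge in length to $\gamma$, then
\begin{equation}\label{unif}
\lim_{k\to\infty}\sup_N\E\big|\tr H_{\gamma^{(k)}}-\tr H_\gamma\big|^2=0 .
\end{equation}

Let $\gamma$ be a loop of finite length in $P$. By inscribing geodesic polygons and perturbing their vertices, we can choose the $\gamma^{(k)}$ to be regular. For large $k$ they are homotopic to $\gamma$. If $\gamma$ is not contractible, Theorem 2 and (\ref{unif}) give $\tr H_\gamma\to0$ in $L^2$. If $\gamma$ is contractible, the lifts of the $\gamma^{(k)}$ converge in length to $\tilde\gamma$. Theorem 2, together with (\ref{unif}) on both surfaces, then gives
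\[
\lim_{N\to\infty}\E\big|\tr H_\gamma-\E\tr H_{\tilde\gamma}\big|^2=0 .
\]
Since $\E\tr H_{\tilde\gamma}\to\Phi_{2T}(\tilde\gamma)$ by \cite{DN}, Theorem 1 follows.

\footnotesize
\begin{thebibliography}{99}
\bibitem{AS} M. Anshelevich and A. N. Sengupta, Quantum free Yang--Mills on the plane, J. Geom. Phys. {\bf 62} (2012).
\bibitem{dB} N. G. de Bruijn, On some multiple integrals involving determinants, J. Indian Math. Soc. {\bf 19} (1955).
\bibitem{CS} M. Crescimanno and H. J. Schnitzer, Internat. J. Modern Phys. A {\bf 11} (1996).
\bibitem{Da} A. Dahlqvist, Large $N$ limit of Wilson loops on orientable closed surfaces in the light of Koike--Schur--Weyl duality and spin networks, arXiv:2603.11374.
\bibitem{DL} A. Dahlqvist and T. Lemoine, Large $N$ limit of the Yang--Mills measure on compact surfaces II: Makeenko--Migdal equations and the planar master field, Forum Math. Sigma {\bf 13} (2025).
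\bibitem{DN} A. Dahlqvist and J. R. Norris, Yang--Mills measure and the master field on the sphere, Comm. Math. Phys. {\bf 377} (2020).
\bibitem{DK} M. R. Douglas and V. A. Kazakov, Large $N$ phase transition in continuum QCD$_2$, Phys. Lett. B {\bf 319} (1993).
\bibitem{DGHK} B. K. Driver, F. Gabriel, B. C. Hall and T. Kemp, The Makeenko--Migdal equation for Yang--Mills theory on compact surfaces, Comm. Math. Phys. {\bf 352} (2017).
\bibitem{FMS} P. J. Forrester, S. N. Majumdar and G. Schehr, Non-intersecting Brownian walkers and Yang--Mills theory on the sphere, Nuclear Phys. B {\bf 844} (2011).
\bibitem{dGS} M. de Graaf and A. Schrijver, Making curves minimally crossing by Reidemeister moves, J. Combin. Theory Ser. B {\bf 70} (1997).
\bibitem{Ha} B. C. Hall, The large-$N$ limit for two-dimensional Yang--Mills theory, Comm. Math. Phys. {\bf 363} (2018).
\bibitem{KNT} M. Katori, T. Nagao and H. Tanemura, Infinite systems of non-colliding Brownian particles, Adv. Stud. Pure Math. {\bf 39} (2004).
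\bibitem{Le10} T. L\'evy, Two-dimensional Markovian holonomy fields, Ast\'erisque {\bf 329} (2010).
\bibitem{Le17} T. L\'evy, The master field on the plane, Ast\'erisque {\bf 388} (2017).
\bibitem{LW} K. Liechty and D. Wang, Nonintersecting Brownian motions on the unit circle, Ann. Probab. {\bf 44} (2016).
\bibitem{MM} Yu. M. Makeenko and A. A. Migdal, Exact equation for the loop average in multicolor QCD, Phys. Lett. B {\bf 88} (1979).
\bibitem{Ra} E. M. Rains, Images of eigenvalue distributions under power maps, Probab. Theory Related Fields {\bf 125} (2003).
\bibitem{Se} A. Sengupta, Gauge theory on compact surfaces, Mem. Amer. Math. Soc. {\bf 126} (1997).
\bibitem{Si} I. M. Singer, On the master field in two dimensions, in Functional Analysis on the Eve of the 21st Century, Vol. 1, Birkh\"auser, 1995.
\end{thebibliography}
\end{document}
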